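\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\p{\partial}
\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\kappa}
\def\si{\sigma}
\def\de{\delta}
\def\vep{\varepsilon}
\def\dd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\X{\mathcal{X}}
\def\A{\mathsf{A}}
\def\F{\mathbf{F}}
\def\f{\mathbf{f}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[MHD shocks in three-dimensional nozzles]{Steady MHD shocks with aligned fields in three-dimensional almost flat nozzles}
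\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the transonic shock problem for the steady MHD equations with aligned fields, and in particular for the full Euler equations, in three-dimensional nozzles that are small $C^{2,\al}$ perturbations of a cylinder with smooth cross-section. No symmetry is assumed. The solutions near the normal shock correspond one-to-one to the zeros of a scalar function of the shock position. Up to a quadratic error in the Lipschitz norm, this function is an explicit affine function of the cross-sectional area. This justifies the three-dimensional admissible condition proposed by Weng and Yang, and gives existence without a nondegeneracy assumption on the wall. The result holds when the downstream Alfv\'en and Mach numbers satisfy $A^2>1$ or $A^2+M^2<1$, and we show that it fails in all other cases.
\end{abstract}

\keywords{steady MHD, steady Euler equations, transonic shock, three-dimensional nozzle, edge singularity, Alfv\'en number}
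\subjclass[2020]{35L65, 35L67, 35R35, 76H05, 76W05}
\maketitle

\section{Introduction}\label{sec1}

Consider a steady, inviscid, perfectly conducting polytropic gas in three dimensions whose magnetic field is aligned with the velocity, $h=\ka\rho u$. The MHD equations then read
\begin{equation}\label{MHD}
\begin{cases}
\dv m=0,\\
\dv(v_i m)+\p_iP=0,\quad i=1,2,3,\\
m\cdot\nabla B=m\cdot\nabla\ka=0,
\end{cases}
\end{equation}
where $\rho$ is the density, $u$ the velocity, $p=S\rho^\ga$ the pressure, $\ga>1$, and
\[
m=\rho u,\quad v=(1-\rho\ka^2)u,\quad P=p+\tfrac12\ka^2|m|^2,\quad
B=\tfrac12|u|^2+\tfrac{\ga}{\ga-1}S\rho^{\ga-1}.
\]
The unknown is $U=(u,Z)$ with $Z=(S,B,\ka)$, and $P$ is the total pressure. The Mach and Alfv\'en numbers are given by $M^2=\rho|u|^2/(\ga p)$ and $A^2=1/(\rho\ka^2)$. The case $\ka=0$, $A=\infty$ is the full Euler system. Across a shock with unit normal $n$ the Rankine--Hugoniot conditions are
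\begin{equation}\label{RH}
[m\cdot n]=0,\qquad (m\cdot n)[v]+[P]n=0,\qquad [B]=[\ka]=0.
\end{equation}

The background is a normal shock between constant states $\bar U_\pm=(\bar u_\pm e_1,\bar S_\pm,\bar B,\bar\ka)$ with
\[
\bar m:=\bar\rho_\pm\bar u_\pm>0,\qquad [\bar\rho\bar u^2+\bar p]=0,\qquad[\bar p]>0,\qquad \bar M_->1>\bar M_+ .
\]
We put $\bar v_\pm=\bar u_\pm-\bar\ka^2\bar m$. Note that $[\bar v]=[\bar u]\ne0$ and $[\bar P]=[\bar p]$. Our assumption on the magnetic field is
\begin{equation}\label{range}
\bar A_+^2>1\qquad\text{or}\qquad \bar A_+^2<1-\bar M_+^2 .
\end{equation}

Write $x=(x_1,x')$. Let $D$ be a bounded connected open set with smooth boundary in $\R^2$ or in $\T\times\R$, where $\T=\R/2\mathbb Z$. The mean over $D$ is denoted by $\langle\cdot\rangle$. The nozzle is
\[
N=\Psi(Q),\qquad Q=(L_0,L_1)\times D,\qquad \Psi(y)=(y_1,y'+\psi(y)),\qquad\psi(L_0,\cdot)=0 .
\]
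Its cross-section at $x_1=t$ is $D_t$, and
\[
a(t)=|D_t|/|D|-1
\]
is the relative change of area. An \emph{upstream flow} is a solution $U_-$ of \eqref{MHD} in $N$ whose velocity is tangent to the wall. Such flows are constructed in Theorem \ref{thm_up}. The data of the problem are $\psi$, $U_-$ and a function $P_e$ on $D$, with
\begin{equation}\label{size}
\|\psi\|_{2,\al;Q}+\|U_--\bar U_-\|_{1,\al;N}+\|P_e\|_{1,\al;D}\le\si .
\end{equation}

\begin{problem}\label{prob}
Find a number $\eta$, a function $\xi$ on $D$ with $\langle\xi\rangle=0$, and a flow $U_+$ in $N_+=\Psi(\{\eta+\xi(y')<y_1<L_1\})$ such that:
\begin{enumerate}
\item $U_+$ solves \eqref{MHD} in $N_+$, and $u_+$ is tangent to the wall;
\item $U_-$ and $U_+$ satisfy \eqref{RH} on the shock front $\Psi(\{y_1=\eta+\xi(y')\})$;
\item $P(U_+)=\bar P_++P_e(y')$ at the exit point $\Psi(L_1,y')$, for all $y'\in D$.
\end{enumerate}
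We call $\eta$ the position of the shock.
\end{problem}

The problem goes back to Courant--Friedrichs \cite{CF}. In a flat nozzle the normal shock can stand anywhere, so its position has to be read off from the perturbation. Fang--Xin \cite{FX} did this for two-dimensional Euler flows: a solvability condition for a linear problem gives approximate positions, and a solution exists near each nondegenerate one. Their method has been extended to axisymmetric flows \cite{FG,FGXZ} and to planar rotating flows \cite{Zh}. Fang--Gao--Xiang \cite{FGX} proved uniqueness in a planar expanding nozzle with straight walls. Weng--Yang \cite{WY} treated \eqref{MHD} in two dimensions, for $\bar A_\pm>1$ and at positions where the slope of the wall does not vanish.

The three-dimensional results we know of fall into three groups.
\begin{itemize}
\item The wall is perturbed, but the flow is potential \cite{XY} or axisymmetric \cite{FG,WXX}.
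\item The duct is straight, the shock passes through a given point, and the exit pressure is prescribed up to a constant; see Chen \cite{Ch} and Chen--Yuan \cite{CY}.
\item The exit pressure determines the position of the shock, but the wall is not perturbed. This includes cylindrical shocks \cite{WX,WY3} and the recent work \cite{WY2} on straight rectangular nozzles with a small external force.
\end{itemize}
In \cite{WY} an admissible condition was proposed for perturbed three-dimensional walls, and the construction of the solution was left open. The obstacle named there is the low regularity of the flow along the edge where the shock meets the wall, because of which streamlines may fail to be unique.

We remove this obstacle by two observations. First, streamlines cross the edges transversally. The $C^{1,\al}$ norm of the velocity on a cross-section may blow up at the shock, but it is integrable along the nozzle. Second, the entropy behind the shock depends on $n$ only through $|u_-\times n|^2$, and the shock meets the wall at a right angle. The singular derivative of the front therefore enters the entropy only through products of two factors that vanish on the edge. The other derivative of the front is controlled by propagating one additional derivative along the edge. As a result the entropy is $C^{1,\al}$ up to the wall, even though the velocity need not be Lipschitz.

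Several other ingredients are borrowed. The use of $v$ in place of $u$ is the classical reduction of aligned flows to gas dynamics \cite{Gr,Im}, which also appears in \cite{WY,WY3}. The vorticity is represented by a formula of Weber--Clebsch type \cite{Se}. Regularity along a single vector field is in the spirit of \cite{Che}. As in \cite{Ch,CY}, we first freeze the position and leave a constant in the exit pressure free. We then compute this constant from the balance of mass and momentum.

Section \ref{sec2} reformulates the equations and states the results. Section \ref{sec3} contains the linear analysis, including the optimality of \eqref{range}. Section \ref{sec4} solves the nonlinear problem.

\section{Reformulation and Main Results}\label{sec2}

Since $\dd p=\rho(\dd B-u\cdot\dd u)-\frac{\rho^\ga}{\ga-1}\dd S$ and $v=u-\ka^2m$, we have the identity
\begin{equation}\label{gibbs}
\dd P=-m\cdot\dd v-\theta\cdot\dd Z,\qquad \theta:=\Big(\frac{\rho^\ga}{\ga-1},\,-\rho,\,\ka|m|^2\Big).
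\end{equation}
Given $\dv m=0$, the momentum equations become $\sum_jm_j(\p_jv_i-\p_iv_j)=\theta\cdot\p_iZ$. Contracting with $m$ gives $\theta\cdot(m\cdot\nabla Z)=0$. We identify vector fields with one-forms and write $\iota$ for the interior product. For $C^1$ flows, \eqref{MHD} is thus equivalent to
\begin{equation}\label{crocco}
\dv m=0,\qquad m\cdot\nabla Z=0,\qquad \iota_m\dd v=\theta\cdot\dd Z .
\end{equation}

Set $k_1=1-\bar\rho_+\bar\ka^2(1-\bar M_+^2)$ and $k_2=1-\bar\rho_+\bar\ka^2$. At $\bar U_+$, with $Z$ fixed,
\begin{equation}\label{diffs}
\dd m=\bar\rho_+\big((1-\bar M_+^2)\dd u_1,\dd u'\big),\qquad \dd v=(k_1\dd u_1,k_2\dd u'),\qquad \dd P=-\bar mk_1\dd u_1 .
\end{equation}
Condition \eqref{range} says exactly that $k_1k_2>0$. In that case $(v,Z)$ are coordinates near $\bar U_+$, and at this state
\begin{equation}\label{lam}
\p_vm=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_2),\qquad
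\lambda_1=\frac{\bar\rho_+(1-\bar M_+^2)}{k_1},\quad\lambda_2=\frac{\bar\rho_+}{k_2},\quad\lambda_1\lambda_2>0 .
\end{equation}

\begin{lemma}\label{lem_RH}
Assume \eqref{range}. There is a smooth function $\mathcal S$ near $(\bar U_-,0)$, with $\mathcal S(\bar U_-,0)=\bar S_+$, such that for $U_\pm$ near $\bar U_\pm$ and $n$ near $e_1$ the conditions \eqref{RH} are equivalent to
\begin{equation}\label{RH2}
[m\cdot n]=0,\qquad [v]\times n=0,\qquad Z_+=\big(\mathcal S(U_-,|u_-\times n|^2),B_-,\ka_-\big).
\end{equation}
\end{lemma}

\begin{proof}
Both systems contain $[m\cdot n]=[B]=[\ka]=0$ and $[v]\times n=0$, so assume these. Put $j=m_-\cdot n$ and $t_\pm=|u_\pm\times n|^2$. Then $j=\rho_-(|u_-|^2-t_-)^{1/2}$ and $t_+=t_-(1-\rho_-\ka^2)^2(1-\rho_+\ka^2)^{-2}$. Moreover
\[
\frac{j^2}{2\rho_+^2}+\frac{t_+}2+\frac{\ga}{\ga-1}S_+\rho_+^{\ga-1}=B_- .
\]
Since $\bar M_+\ne1$, this determines $\rho_+$ as a smooth function of $(S_+,U_-,t_-)$. The remaining condition in \eqref{RH} is $[j^2/\rho+S\rho^\ga+\frac12\ka^2\rho^2t]=0$. After $\rho_+$ is substituted, its derivative in $S_+$ at the background equals $-\bar\rho_+^\ga/(\ga-1)\ne0$. The implicit function theorem gives $\mathcal S$.
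\end{proof}

Fix $0<\al<1$ and $\frac{1+\al}2\le\beta<1$. For functions on $D$, let $r_x$ be the distance from $x$ to $\p D$. For functions on $N_+$ or on $\Omega:=(0,1)\times D$, let $r_x$ be the distance to the \emph{edges}, the curves where the lateral boundary meets the two ends. Define
\[
\|f\|_*=\|f\|_{0,\beta}+\sup_xr_x^{1-\beta}|\nabla f(x)|+\sup_{x\ne y}\min\{r_x,r_y\}^{1+\al-\beta}\frac{|\nabla f(x)-\nabla f(y)|}{|x-y|^\al}.
\]
The size of a solution of Problem \ref{prob} is measured by
\[
\mathcal N=\|u_+-\bar u_+e_1\|_{*;N_+}+\|Z_+-\bar Z_+\|_{1,\al;N_+}+\|\nabla\xi\|_{*;D}.
\]
If $\si$ and $\mathcal N$ are small, the flow in $N_+$ is subsonic and the entropy condition $[p]>0$ holds.

To describe the position of the shock we use the axial fluxes
\[
\f(U)=\big(m_1,\ m_1(B-\bar B),\ m_1(\ka-\bar\ka),\ m_1v_1+P\big),\qquad\bar\f:=\f(\bar U_-)=\f(\bar U_+).
\]
By Lemma \ref{lem_flux} below, there is a unique $\bc\in\R^4$ with $\dd P=\bc\cdot\dd\f$ at $\bar U_+$. The number $E=\bc\cdot\langle\f(U_-)(L_0,\cdot)-\bar\f\rangle$ depends only on the entrance state, and it vanishes if that state is $\bar U_-$. Put
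\begin{equation}\label{defF}
\begin{gathered}
F(\eta)=K_1a(L_1)-K_2a(\eta)+E-\langle P_e\rangle,\\
K_1=\frac{\bar\rho_+\bar u_+^2k_1}{1-\bar M_+^2},\qquad
K_2=\frac{1+(\ga-1)\bar M_+^2}{1-\bar M_+^2}\,[\bar p]>0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{range}, and let $I\subset(L_0,L_1)$ be a compact interval. There are positive constants $\si_*,\vep_*,C$, depending only on $\bar U_\pm,\ga,Q,I,\al,\beta$, such that the following holds for all data satisfying \eqref{size} with $\si\le\si_*$.
\begin{enumerate}
\item[(i)] For each $\eta\in I$ there is exactly one number $\mu(\eta)$ such that Problem \ref{prob}, with $P_e$ replaced by $P_e+\mu(\eta)$, has a solution with position $\eta$ and $\mathcal N\le\vep_*$. This solution is unique, and it satisfies $\mathcal N\le C\si$.
\item[(ii)] $\|\mu-F\|_{C^{0,1}(I)}\le C\si^2$.
\end{enumerate}
Hence the solutions of Problem \ref{prob} with $\eta\in I$ and $\mathcal N\le\vep_*$ correspond one-to-one to the zeros of $\mu$. In this class:
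\begin{enumerate}
\item[(a)] every solution satisfies $|F(\eta)|\le C\si^2$;
\item[(b)] a solution exists if $\min_IF\le-C\si^2$ and $\max_IF\ge C\si^2$;
\item[(c)] a subinterval on which $K_2|a'|>C\si^2$ contains the position of at most one solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{range}. Let $\psi=\si\psi_0$, and let the total pressure at the exit be $\bar P_++\si P_{ex}(x')$, where $\psi_0\in C^{2,\al}(\bar Q)$ and $P_{ex}$ is $C^{1,\al}$ near $\bar D$. Let the upstream flows equal $\bar U_-$ at the entrance and satisfy $\|U_--\bar U_-\|_{1,\al}=O(\si)$. Put
\[
a_0(t)=\langle\dv_{y'}\psi_0(t,\cdot)\rangle,\qquad F_0(\eta)=K_1a_0(L_1)-K_2a_0(\eta)-\langle P_{ex}\rangle .
\]
For all small $\si>0$, the following holds in the class $\eta\in I$, $\mathcal N\le\vep_*$.
\begin{enumerate}
\item If $F_0(\eta_1)F_0(\eta_2)<0$ for some $\eta_1,\eta_2\in I$, there is a solution with position between $\eta_1$ and $\eta_2$.
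\item If $F_0$ has no zero in $I$, there is no solution.
\item If all zeros of $F_0$ in $I$ are simple and interior, there is exactly one solution for each zero, with position within $O(\si)$ of it, and there are no others.
\end{enumerate}
\end{corollary}

The range \eqref{range} cannot be enlarged.

\begin{theorem}\label{sharp}
Let $1-\bar M_+^2\le\bar A_+^2\le1$. For each $\eta$ in a dense subset of $(L_0,L_1)$ there is $e\in C^\infty(\bar D)$, $\langle e\rangle=0$, with the following property. Take any sequence of data satisfying \eqref{size} with $\si=\si_j\downarrow0$. Then the exit data $P_e$ and $P_e+\si_je$ cannot both admit solutions with $\mathcal N=O(\si_j)$ and positions tending to $\eta$, even after constants are added to them. In particular, Theorem \ref{main}(i) is false for such backgrounds.
\end{theorem}

\begin{remark}
Take $D=\T\times(0,1)$ and $\psi_0=(0,y_3f(y_1,y_2))$, so that the upper wall is $x_3=1+\si f(x_1,x_2)$. Let $\bar A_\pm>1$. Let $f$ be smooth and vanish to infinite order at $x_1=L_0$, and let $f$ and $P_{ex}$ be even in $x_2\in\T$. Theorem \ref{thm_up} gives a symmetric upstream flow, and by uniqueness $U_+$ is symmetric too. Thus $u_2=0$ on $x_2=0$ and $x_2=1$, and we obtain shock solutions in the perturbed rectangular cylinder. The equation $F_0(\eta)=0$ reads
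\[
\int_0^1\!\!\int_0^1P_{ex}\,dx_2dx_3=K_1\int_0^1f(L_1,x_2)\,dx_2-K_2\int_0^1f(\eta,x_2)\,dx_2 .
\]
In the notation of \cite{WY}, where $\bar m=1$, one has $K_1=\bar u_+/\bar K_0$ and $K_2=\bar K/\bar K_0$. So this is the three-dimensional condition proposed there.
\end{remark}

\begin{remark}
If $f$ and $P_{ex}$ do not depend on $x_2$, we may use the planar upstream flow of \cite[Theorem 4.1]{WY}, and the solution is planar by uniqueness. Corollary \ref{cor}(3) then recovers the main theorem of \cite{WY}, in Eulerian coordinates and with uniqueness. Corollary \ref{cor}(1) replaces its hypothesis $f'(\bar\eta^*)\ne0$ by a change of sign of $F_0$.
\end{remark}

\begin{remark}
Theorem \ref{main} places no condition on $\bar A_-$. The second case of \eqref{range} is compatible with $\bar A_->1$, for instance when $\ga=5/3$ and the shock is strong. Three limitations should be noted. Uniqueness is proved only in the neighbourhood $\mathcal N\le\vep_*$, which does not shrink with $\si$; the planar result \cite{FGX} allows a larger class. Cross-sections with corners are covered only by reflection, as above. Stability in time is not discussed.
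\end{remark}

\section{The linearized problem and the approximate location of the shock front}\label{sec3}

\subsection{The axial fluxes}
The first lemma holds for every Alfv\'en number. It identifies the constants in \eqref{defF}.

\begin{lemma}\label{lem_flux}
At $\bar U_+$, the differentials $\dd\f$ and $\dd P$ do not involve $\dd u'$, and $\dd\f$ is invertible in the variables $(u_1,Z)$. The vector $\bc$ defined by $\dd P=\bc\cdot\dd\f$ satisfies
\[
c_4\bar P_+-\bc\cdot\bar\f=K_1,\qquad c_4[\bar p]=K_2 .
\]
\end{lemma}

\begin{proof}
Both $\f$ and $P$ are even in $u'$. By \eqref{gibbs},
\[
\dd\f=(\dd m_1,\ \bar m\,\dd B,\ \bar m\,\dd\ka,\ \bar v_+\dd m_1-\theta\cdot\dd Z).
\]
If this vanishes, then $\dd Z=0$ and $\dd m_1=0$, so $\dd u_1=0$ by \eqref{diffs}. This proves invertibility.

A variation with $\dd Z=0$ gives $(c_1+c_4\bar v_+)\bar\rho_+(1-\bar M_+^2)=-\bar mk_1$. Hence $c_4\bar P_+-\bc\cdot\bar\f=-\bar m(c_1+c_4\bar v_+)=K_1$.

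Next keep $m=\bar me_1$, $B$ and $\ka$ fixed. Then $\dd P=\dd p$ and $\dd\f=(0,0,0,\bar m\,\dd u_1+\dd p)$. Differentiating $\frac12u_1^2+\frac{\ga}{\ga-1}pu_1/\bar m=\bar B$ gives
\[
\bar m\,\dd u_1+\dd p=\frac{1-\bar M_+^2}{1+(\ga-1)\bar M_+^2}\,\dd p ,
\]
which determines $c_4$.
\end{proof}

\subsection{The remaining Alfv\'en numbers}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $k_1k_2\le0$. Let $e$ be a Neumann eigenfunction of $D$, $-\Delta e=\Lambda e$, with $\Lambda>0$. If $k_1k_2=0$, let $\eta$ be arbitrary. If $k_1k_2<0$, require
\begin{equation}\label{res}
\omega(L_1-\eta)\in\pi\mathbb Z,\qquad\text{where }\ \omega^2=-\frac{k_1\Lambda}{k_2(1-\bar M_+^2)} .
\end{equation}
The eigenvalues are unbounded, so the values of $\eta$ obtained in this way are dense.

Suppose that both sequences of solutions exist. The functions $(U_+\circ\Psi-\bar U_+)/\si_j$ are bounded in $C^{0,\al}$. We extend them to $\bar Q$ and pass to uniformly convergent subsequences. Let $\dot U$ be the difference of the two limits. It is continuous on $[\eta,L_1]\times\bar D$ and solves the linearized conservation laws in the sense of distributions. Also $\dot u'$ is tangent to $\p D$, and $\dot P=e+\mathrm{const}$ at $y_1=L_1$.

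On each shock, $m'$ and $n'$ are $O(\si_j)$, so \eqref{RH} gives $[\f]=O(\si_j^2)$. The functions $(\f(U_-)-\bar\f)/\si_j$ are equicontinuous and common to the two sequences. Therefore $\dd\f(\bar U_+)\dot U=0$ at $y_1=\eta$. By Lemma \ref{lem_flux}, $\dot u_1$ and $\dot Z$ vanish there. Since $\dv(m(Z-\bar Z_+))=0$, we have $\p_1\dot Z=0$, and so $\dot Z\equiv0$. By \eqref{diffs},
\[
(1-\bar M_+^2)\p_1\dot u_1+\dv'\dot u'=0,\qquad k_2\p_1\dot u'=k_1\nabla'\dot u_1 .
\]
The functions $\mathsf y(y_1)=\int_D\dot u_1e$ and $\mathsf z(y_1)=\int_D\dot u'\cdot\nabla e$ therefore satisfy
\[
(1-\bar M_+^2)\mathsf y'=\mathsf z,\qquad k_2\mathsf z'=k_1\Lambda\mathsf y,\qquad\mathsf y(\eta)=0,\qquad-\bar mk_1\mathsf y(L_1)=\int_De^2>0 .
\]
If $k_1k_2=0$, then $k_1\mathsf y\equiv0$. Otherwise $\mathsf y$ is a multiple of $\sin\omega(y_1-\eta)$, and $\mathsf y(L_1)=0$ by \eqref{res}. Both cases contradict the last relation.
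\end{proof}

\subsection{The elliptic problem}
From now on \eqref{range} is assumed. Let $d$ be the distance to $\p D$. In a closed collar of $\p D$ we use the coordinates $(d,s)$, where $s$ is arc length at the nearest boundary point. Let $\chi=\chi(d)$ be a smooth cutoff that equals $1$ near $\p D$ and vanishes near the inner boundary of the collar. For functions on $D$ or $\Omega$ put
\[
T=\chi\p_s,\qquad\|f\|_\X=\|f\|_*+\|Tf\|_{0,\al}.
\]
The three norms $\|\cdot\|_{0,\al}$, $\|\cdot\|_*$ and $\|\cdot\|_\X$ are dominated by $\|\cdot\|_{1,\al}$. By the product and chain rules, each defines an algebra that is stable under composition with smooth functions. Restriction from $\Omega$ to either end is bounded in each of them.

For $\eta\in I$ let $\ell=L_1-\eta$ and $\A=\operatorname{diag}(\lambda_1/\ell,\ell\lambda_2,\ell\lambda_2)$. This matrix is definite by \eqref{lam}. We look for a function $\phi$, modulo constants, and a number $c$ such that
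\begin{equation}\label{ell}
\begin{cases}
\dv(\A\nabla\phi+\F)=0&\text{in }\Omega,\\
(\A\nabla\phi+\F)\cdot\nabla d=0&\text{on }(0,1)\times\p D,\\
\p_1\phi(0,\cdot)=g_0,\quad\p_1\phi(1,\cdot)=g_1+c&\text{on }D.
\end{cases}
\end{equation}

\begin{lemma}\label{lem_ell}
Let $\al'\in(0,1)$ and $\F,g_0,g_1\in C^{0,\al'}$. Then \eqref{ell} has a unique solution with $\phi\in C^{1}(\bar\Omega)$, and
\begin{equation}\label{ell1}
\|\nabla\phi\|_{0,\al'}+|c|\le C\|(\F,g_0,g_1)\|_{0,\al'} .
\end{equation}
If the data have finite $\X$ norm, then
\begin{equation}\label{ell2}
\|\nabla\phi\|_\X\le C\|(\F,g_0,g_1)\|_\X .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: existence, uniqueness and \eqref{ell1}.} The divergence theorem forces
\[
\int_D\big(\A_{11}(g_1+c)+\F_1(1,\cdot)\big)=\int_D\big(\A_{11}g_0+\F_1(0,\cdot)\big).
\]
This fixes $c$, and uniqueness of $\phi$ follows from the energy identity.

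Choose $\phi_0\in C^{1,\al'}(\bar\Omega)$ that satisfies the two end conditions and has norm bounded by the data. Near $z_1=0$ one can take $z_1$ times the mollification at scale $z_1$ of an extension of $g_0$, and similarly near $z_1=1$. Put
\[
\F^0=\F+\A\nabla\phi_0,\qquad b=(1-z_1)\F^0_1(0,z')+z_1\F_1^0(1,z'),\qquad\F^1=\F^0-be_1 .
\]
Then $\F^1_1$ vanishes on both ends. The function $\p_1b$ is bounded, depends only on $z'$, and has mean zero by the choice of $c$. Extend $\F^1_1$ oddly, and the other components evenly, to $z_1\in\T$. The extension is $C^{0,\al'}$ on $\T\times\bar D$, which has smooth boundary. On this set the conormal problem
\[
\dv(\A\nabla\phi_1+\F^1)=-\p_1b,\qquad(\A\nabla\phi_1+\F^1)\cdot\nabla d=0\ \text{ on }\T\times\p D,
\]
has a weak solution that is even in $z_1$. The Schauder estimate for conormal problems \cite[Chapter 5]{Li} gives $\|\nabla\phi_1\|_{0,\al'}\le C(\|\F^1\|_{0,\al'}+\sup|\p_1b|)$. By evenness, $\p_1\phi_1=0$ at $z_1=0,1$. So $\phi=\phi_0+\phi_1$ solves \eqref{ell} and satisfies \eqref{ell1}.

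\emph{Step 2: the weighted estimate.} Normalize $\|(\F,g_0,g_1)\|_\X=1$. By Step 1, $\|\nabla\phi\|_{0,\beta}\le C$. Fix $z\in\Omega$ and put $r=r_z$. For a small fixed $c_0$, the ball of radius $c_0r$ about $z$ meets at most one of the three faces of $\Omega$. Let $\tilde\phi$ be $\phi$ minus its first-order Taylor polynomial at $z$. In this ball $|\tilde\phi|+r|\nabla\tilde\phi|\le Cr^{1+\beta}$ and $\A:\nabla^2\tilde\phi=-\dv\F$. Let $\tilde g$ be the normal derivative of $\tilde\phi$ on the face that the ball meets, if there is one. The boundary conditions and the bounds on the data give
\[
|\tilde g|+r|(\nabla\tilde g,\dv\F)|+r^{1+\al}[(\nabla\tilde g,\dv\F)]_\al\le Cr^\beta .
\]
We rescale and apply the interior or the Neumann $C^{2,\al}$ Schauder estimate \cite[Chapter 6]{GT}. This yields $r|\nabla^2\phi|+r^{1+\al}[\nabla^2\phi]_\al\le Cr^\beta$ in the concentric ball of half the radius. Hence $\|\nabla\phi\|_*\le C$.

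\emph{Step 3: the derivative along the edges.} The flow $\varphi_t$ of $T$ consists of smooth diffeomorphisms of $\bar\Omega$ acting on $z'$ only. The function $\phi_t=\phi\circ\varphi_t$ solves \eqref{ell} with the same $c$, with $g_i\circ\varphi_t$ in place of $g_i$, and with
\[
\A_t=\adj(D\varphi_t)\A(D\varphi_t)^{-\top},\qquad\F_t=\adj(D\varphi_t)\,\F\circ\varphi_t
\]
in place of $\A$ and $\F$. Here $\adj J=(\det J)J^{-1}$. So $(\phi_t-\phi)/t$ solves \eqref{ell} with the data
\[
t^{-1}\big(\F_t-\F+(\A_t-\A)\nabla\phi_t\big),\qquad t^{-1}(g_i\circ\varphi_t-g_i).
\]
These are bounded in $C^{0,\al}$, because $f\circ\varphi_t-f=\int_0^t(Tf)\circ\varphi_{t'}\,dt'$. Applying \eqref{ell1} and letting $t\to0$ gives $\|\nabla T\phi\|_{0,\al}\le C$. The commutator $[T,\nabla]$ is of first order with smooth coefficients, so \eqref{ell2} follows.
\end{proof}

\subsection{The transport equations and the vorticity}
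For functions on $\Omega$ put
\[
\|f\|_{\rm tr}=\|f\|_{0,\al;\Omega}+\sup_{0<t<1}\min\{t,1-t\}^{1+\al-\beta}\|f(t,\cdot)\|_{1,\al;D}.
\]
Since $r_z\ge\min\{z_1,1-z_1\}$, we have $\|f\|_{\rm tr}\le C\|f\|_*$.

\begin{lemma}\label{lem_tr}
Let $L=\p_1+w\cdot\nabla'$, where $\|w\|_{\rm tr}\le1$ and $w$ is tangent to $\p D$. Then the integral curves of $L$ in $\bar\Omega$ are unique. If $\|g\|_{\rm tr}<\infty$ and $f_0\in C^{1,\al}(\bar D)$, the problem $Lf=g$, $f(0,\cdot)=f_0$ has a unique solution in $C^1(\bar\Omega)$, and
\begin{equation}\label{tr1}
\|f\|_{1,\al}\le C(\|f_0\|_{1,\al}+\|g\|_{\rm tr}).
\end{equation}
Moreover, every $f\in C^{1,\al}(\bar\Omega)$ satisfies
\begin{equation}\label{tr2}
\|f\|_{0,\al}\le C(\|f(0,\cdot)\|_{0,\al}+\|Lf\|_{0,\al}).
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta>\al$, we have $\int_0^1\|w(t,\cdot)\|_{1,\al}\,dt\le C$. By Gronwall's inequality the flow $Y(t';t,z')$ of $w$ is unique, preserves $D$ and $\p D$, is Lipschitz in all variables, and is bounded in $C^{1,\al}$ with respect to $z'$. The formula
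\[
f(t,z')=f_0(Y(0;t,z'))+\int_0^tg(t',Y(t';t,z'))\,dt'
\]
gives uniqueness and \eqref{tr2}. It also gives $\sup_t\|f(t,\cdot)\|_{1,\al}\le C\mathcal M$, where $\mathcal M=\|f_0\|_{1,\al}+\|g\|_{\rm tr}$.

By compactness $\nabla'f$ is continuous, so $\p_1f=g-w\cdot\nabla'f$ holds classically. It follows that $\|f(t,\cdot)-f(t',\cdot)\|_{0,\al}\le C\mathcal M|t-t'|$. The interpolation inequality $\|\cdot\|_{C^1}\le C\|\cdot\|_{0,\al}^\al\|\cdot\|_{1,\al}^{1-\al}$ on $D$ now shows that $\nabla'f$ is $\al$-H\"older in $t$. Thus $\|\nabla'f\|_{0,\al;\Omega}\le C\mathcal M$, and the equation gives the same bound for $\p_1f$.
\end{proof}

The one-form $f\,\dd g$ is one derivative less regular than $f$ and $g$. The next lemma recovers this derivative by subtracting a gradient.

\begin{lemma}\label{lem_W}
There is a bilinear map $\mathcal W$ on $C^{1,\al}(\bar\Omega)$ such that $\mathcal W(f,g)-f\nabla g$ is the gradient of a function in $C^{1}(\bar\Omega)$, and
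\begin{align*}
\|\mathcal W(f,g)\|_{1,\al}&\le C\|f\|_{1,\al}\|g\|_{1,\al},\\
\|\mathcal W(f,g)\|_{0,\al}&\le C\min\{\|f\|_{0,\al}\|g\|_{1,\al},\ \|f\|_{1,\al}\|g\|_{0,\al}\}.
\end{align*}
\end{lemma}

\begin{proof}
Extend $f$ and $g$ to a flat three-torus containing $\bar\Omega$, using higher-order reflections in $d$ and in $z_1$ and a cutoff. This extension is linear and bounded on $C^{0,\al}$ and on $C^{1,\al}$. Put $\mathcal W(f,g)=\mathbb P(f\nabla g)$, where $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\dv$ is bounded on $C^{0,\al}$. This field has divergence zero, curl $\nabla f\times\nabla g$, and the same mean as $f\nabla g$. That gives the first bound. The second follows from $\mathcal W(f,g)+\mathcal W(g,f)=\mathbb P\nabla(fg)=0$.
\end{proof}

\section{The nonlinear shock problem}\label{sec4}

\subsection{The supersonic solution}
This subsection supplies upstream flows. It is not used in the proof of Theorem \ref{main}.

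\begin{theorem}\label{thm_up}
Let $\psi=\si\psi_0$. In each of the following cases there is, for small $\si$, an upstream flow with $\|U_--\bar U_-\|_{1,\al}\le C\si$:
\begin{enumerate}
\item $\bar A_->1$, and $\psi_0\in C^\infty(\bar Q)$ vanishes to infinite order at $y_1=L_0$. In this case $U_-=\bar U_-$ at the entrance.
\item $\bar A_-<1$ and $\psi_0\in C^{2,\al}(\bar Q)$.
\end{enumerate}
The flow inherits the symmetries of $D$ that preserve $\psi_0$.
\end{theorem}

\begin{proof}
We take $Z=\bar Z_-$ and let $v$ be a gradient. By \eqref{crocco}, only $\dv m=0$ and the slip condition remain. As in \eqref{lam}, $m$ is a function of $v$ near $\bar U_-$. At that state $\bar g:=\p_vm=\operatorname{diag}(\lambda_1^-,\lambda_2^-,\lambda_2^-)$, where $\lambda_1^-<0$ and $\lambda_2^-$ has the sign of $\bar A_--1$. All extensions of $\psi_0$ below are made by linear operators acting in $y_1$ only, so they preserve symmetries.

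(1) Extend $\psi_0$ smoothly to $\R\times\bar D$, with compact support in $\{y_1\ge L_0\}$. Let $\nu$ be the inner unit normal of the wall and put
\[
\tilde\Psi=\Psi+\chi(d)\,d\,(\nu-\p_d\Psi)(y_1,0,s).
\]
This map is $O(\si)$-close to the identity in every $C^k$. It is the identity for $y_1\le L_0$, and on the wall $\tilde\Psi=\Psi$ and $\p_d\tilde\Psi=\nu$. So it parametrizes the extended nozzle. With $v\circ\tilde\Psi=(D\tilde\Psi)^{-\top}(\bar v_-e_1+\nabla\phi)$, the problem on $\{y_1\le L_1+1\}$ becomes
\[
g(y,\nabla\phi):\nabla^2\phi=b(y,\nabla\phi),\qquad\p_d\phi=0\text{ on the wall},\qquad\phi=0\text{ for }y_1\le L_0 .
\]
Here $g=(D\tilde\Psi)^{-1}\p_vm\,(D\tilde\Psi)^{-\top}$. The function $b$ is $O(\si)$ with all its derivatives and vanishes for $y_1\le L_0$. By rotational invariance, $\p_vm$ is a combination of $\mathrm{Id}$ and $v\otimes v$. Hence $g$ is symmetric, and $g\nabla d$ is parallel to $\nabla d$ on the wall whenever $\p_d\phi=0$ there. The boundary condition is therefore the conormal one.

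Start from $\phi^0=0$, and let $\phi^{n+1}$ solve the linear problem with $g$ and $b$ evaluated at $\nabla\phi^n$. This is a wave equation with time $y_1$, smooth coefficients, a homogeneous conormal condition, and a smooth source vanishing in the past. Such a problem has a unique smooth solution vanishing in the past \cite{Ik}.

Write $|f|_k(t)=\sum_{j\le k}\|\p_1^jf(t,\cdot)\|_{H^{k-j}(D)}$, and suppose that $|\phi^n|_5\le\vep$ with $\vep$ small. Then $|g-\bar g|_4\le C(\si+\vep)$ and $|b|_4\le C\si$. Put $\phi=\phi^{n+1}$. For $j\le4$ the function $\p_1^j\phi$ satisfies the same boundary condition, and $\|[\p_1^j,g]\nabla^2\phi\|_{L^2(D)}\le C|\phi|_5$. The energy inequality gives
\[
\|\phi(t)\|_{L^2}+\sum_{j\le4}\|\nabla\p_1^j\phi(t)\|_{L^2}\le C\int_{L_0}^t(\si+|\phi|_5).
\]
Now apply $\p_1^j$, for $j=3,2,1,0$ in turn, to $\lambda_2^-\Delta'\phi=b-\lambda_1^-\p_1^2\phi-(g-\bar g):\nabla^2\phi$, and use elliptic regularity for the Neumann problem on $D$. We obtain
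\[
|\phi|_5(t)\le C\si+C(\si+\vep)|\phi|_5(t)+C\int_{L_0}^t|\phi|_5 .
\]
By Gronwall's inequality and induction, $|\phi^n|_5\le C\si$ for all $n$. The difference $\phi^{n+1}-\phi^n$ solves a wave equation whose source is bounded by $C\si|\nabla(\phi^n-\phi^{n-1})|$. So the sequence converges in the energy norm. The limit is a solution, and it is $O(\si)$ in $W^{3,\infty}\subset C^{2,\al}$.

(2) Extend $\psi_0$ to a $C^{2,\al}$ map that is periodic in $y_1$, and put $v\circ\Psi=\bar v_-e_1+(D\Psi)^{-\top}\nabla\phi$ with $\phi$ periodic. Then
\[
\adj(D\Psi)m=\bar me_1+\bar g\nabla\phi+\F(D\psi,\nabla\phi),
\]
where $\F$ is smooth and $O(|D\psi|+|\nabla\phi|^2)$. This field must be divergence free and tangent to the wall. Since $\bar g$ is definite, this is an elliptic conormal problem on a smooth compact domain. The Schauder estimate and the contraction principle solve it in $C^{2,\al}$.
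\end{proof}

\subsection{The shock front and the entropy behind it}
In the rest of the paper $\eta\in I$, $\langle\xi\rangle=0$ and $\si\le\vep$, with $\vep$ small. Constants do not depend on $\eta$, $\si$ or $\vep$.

We first flatten the shock in a way that does not spread the singularity of $\xi$ along the wall. Let $\xi^c=\chi\xi$, written in the coordinates $(d,s)$ and extended by zero to all $d\ge0$. With $R=(z_1^2+d^2)^{1/2}$, define
\[
\mathcal E\xi=(1-z_1)\big\{(1-\chi)\xi+2\xi^c(R,s)-\xi^c(2R-d,s)\big\}.
\]
Then $\mathcal E\xi=\xi$ at $z_1=0$ and $\mathcal E\xi=0$ at $z_1=1$.

\begin{lemma}\label{lem_ext}
We have $\|\nabla\mathcal E\xi\|\le C\|\nabla\xi\|$ in each of the norms $\|\cdot\|_{0,\al}$, $\|\cdot\|_*$ and $\|\cdot\|_\X$.
\end{lemma}

\begin{proof}
Only $H=2\xi^c(R,s)-\xi^c(2R-d,s)$ needs attention. Its gradient is
\[
\nabla H=2\big\{\xi^c_d(R,s)-\xi^c_d(2R-d,s)\big\}\nabla R+\xi^c_d(2R-d,s)\nabla d+\big\{2\xi^c_s(R,s)-\xi^c_s(2R-d,s)\big\}\nabla s .
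\]
We have $R\le2R-d\le2R$, $\p_sR=0$ and $|\nabla^jR|\le CR^{1-j}$. So both substitutions are bounded from $D$ to $\Omega$ in all three norms. The first brace vanishes at $R=0$, and in the case of $\X$ so does its $\p_s$ derivative. A H\"older function vanishing at $R=0$ remains H\"older when multiplied by a function $k$ with $|k|+R|\nabla k|\le C$. We apply this with $k=\nabla R$ and $k=\p_s\nabla R$. Finally, the first brace is $O(R^\beta\|\nabla\xi\|_*)$, which gives the weighted bounds on the derivatives of the first term.
\end{proof}

For $\|\nabla\xi\|_*\le\vep$ define
\[
\Theta(z)=(\eta+\ell z_1+\mathcal E\xi(z),\,z'),\qquad\Phi=\Psi\circ\Theta,\qquad J=D\Phi .
\]
Then $\Phi$ is a $C^{1,\al}$ diffeomorphism of $\bar\Omega$ onto $\bar N_+$ that maps edges to edges. Composition with $\Phi$ therefore preserves $\|\cdot\|_*$ and $\|\cdot\|_{1,\al}$ up to constants. From now on all flow quantities, including $U_-$, are regarded as functions of $z$.

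When two sets of arguments are given, $\de$ denotes the difference of the corresponding quantities. The fundamental theorem of calculus in $y_1$ gives
\begin{equation}\label{comp}
\|\de(f\circ\Theta)\|_{0,\al}\le C\|f\|_{1,\al;Q}\,(\|\de\nabla\xi\|_{0,\al}+|\de\eta|).
\end{equation}

On $z_1=0$ put $K=(D\Psi)^{-\top}\circ\Theta$, so that $\|K-\mathrm{Id}\|_{1,\al}\le C\si$. Define
\[
\zeta=K(1,-\nabla\xi),\qquad\nu=\frac{K(0,\nabla d)}{|K(0,\nabla d)|},\qquad q=\zeta\cdot\nu,\qquad q_0(s)=q|_{d=0},
\]
where $\nu$ and $q$ live in the collar. The vector $\zeta$ is normal to the shock, and on $\p D$ the vector $\nu$ is normal to the wall. For a solution the two are orthogonal, but this may fail during the iteration. We therefore compute the entropy from a corrected normal:
\begin{equation}\label{Zs}
\tilde\zeta=\zeta-\chi q_0\nu,\qquad Z^s=\Big(\mathcal S\big(U_-,|u_-\times\tilde\zeta|^2/|\tilde\zeta|^2\big),\,B_-,\,\ka_-\Big)\Big|_{z_1=0}.
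\end{equation}
The next lemma is the key point: $Z^s$ is $C^{1,\al}$ up to $\p D$, although $\nabla\xi$ need not be.

\begin{lemma}\label{lem_S}
If $\|\nabla\xi\|_\X\le\vep$, then $\|Z^s-\bar Z_+\|_{1,\al}\le C(\si+\vep^2)$. For two pairs $(\eta,\xi)$ with $\|\nabla\xi\|_*\le\vep$,
\[
\|\de Z^s\|_{0,\al}\le C\vep(\|\de\nabla\xi\|_{0,\al}+|\de\eta|).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{prod}
\|fg\|_{1,\al}\le C\|f\|_*\|g\|_*\qquad\text{if }f=g=0\text{ on }\p D .
\end{equation}
Let both norms be $1$. Then $|f|\le d^\beta$, and $|f\nabla g|\le d^{2\beta-1}\le Cd^\al$ because $2\beta\ge1+\al$. This bounds the H\"older quotient of $f\nabla g$ when $|x-y|\ge d(x)/2$. When $|x-y|<d(x)/2$, the increment of $f\nabla g$ is at most
\[
Cd^{2\beta-2}|x-y|+Cd^{2\beta-1-\al}|x-y|^\al\le C|x-y|^\al .
\]
The term $g\nabla f$ is treated in the same way, which proves \eqref{prod}. The argument applies equally in the collar.

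In the collar write $\tilde\zeta=\zeta_\parallel+\tilde q\nu$, where
\[
\zeta_\parallel=(\mathrm{Id}-\nu\otimes\nu)K(1,-\xi_s\nabla s),\qquad\tilde q=q-\chi q_0 .
\]
The derivative $\xi_d$ does not occur in $\zeta_\parallel$, and $\|\xi_s\|_{1,\al}\le C\|\nabla\xi\|_\X$. Hence $\|\zeta_\parallel-e_1\|_{1,\al}\le C\vep$. Both $q$ and $\p_sq$ are $O(\vep)$ in $C^{0,\al}$, so $\|q_0\|_{1,\al;\p D}\le C\vep$ and $\|\tilde q\|_*\le C\vep$. Also $\|u_-\cdot\nu\|_{1,\al}\le C\si$.

On $\p D$, the function $\tilde q$ vanishes by construction, and $u_-\cdot\nu$ vanishes by the slip condition. Since $\zeta_\parallel\cdot\nu=0$,
\begin{align*}
|\tilde\zeta|^2&=|\zeta_\parallel|^2+\tilde q^2,\\
|u_-\times\tilde\zeta|^2&=|u_-\times\zeta_\parallel|^2+\tilde q^2|u_-\times\nu|^2-2\tilde q\,(u_-\cdot\nu)(u_-\cdot\zeta_\parallel).
\end{align*}
By \eqref{prod}, the quotient $|u_-\times\tilde\zeta|^2/|\tilde\zeta|^2$ is $O(\vep^2)$ in $C^{1,\al}$ on the collar. Away from $\p D$ the same bound holds, because there $u_-\times\tilde\zeta$ is $O(\vep)$ in $C^{1,\al}$. This proves the first claim.

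For the second claim, the vector $u_-\times\tilde\zeta/|\tilde\zeta|$ is $O(\vep)$ in $C^{0,\al}$. By \eqref{comp}, its difference is at most $C(\|\de\nabla\xi\|_{0,\al}+|\de\eta|)$ in that norm. It enters $Z^s$ quadratically, while $\de U_-$ carries a factor $\si$ by \eqref{comp}.
\end{proof}

\subsection{The iteration scheme}
We iterate on triples $X=(v,Z,\xi)$, with $v$ and $Z$ defined on $\Omega$. Put
\[
\|X\|_\X=\|v-\bar v_+e_1\|_\X+\|Z-\bar Z_+\|_{1,\al}+\|\nabla\xi\|_\X,
\]
and define $\|X\|_*$ in the same way with $*$ in place of $\X$. Differences are measured by $\|\de X\|_0=\|(\de v,\de Z,\de\nabla\xi)\|_{0,\al}$. We call $(\eta,X)$ \emph{$\vep$-admissible} if
\[
\|X\|_*+\|Z^s-\bar Z_+\|_{1,\al}\le\vep .
\]
For such a pair we construct $X^\sharp=(v^\sharp,Z^\sharp,\xi^\sharp)$ and a number $\mu^\sharp$ in four steps.

\smallskip
\emph{Step 1: transport.} Put
\[
\hat m=\adj(J)\,m(v,Z),\qquad w^0=\hat m'/\hat m_1,\qquad\vartheta=(\det J)\,\theta(v,Z)/\hat m_1 .
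\]
With $L^0=\p_1+w^0\cdot\nabla'$, the system \eqref{crocco} and the slip condition read
\begin{equation}\label{pull}
\dv\hat m=0,\qquad L^0Z=0,\qquad\iota_{L^0}\dd(J^\top v)=\vartheta\cdot\dd Z,\qquad\hat m\cdot\nabla d|_{d=0}=0 .
\end{equation}
We make the transport field tangent to the wall by setting
\[
w=w^0-\chi\,(w^0\cdot\nabla d)|_{d=0}\,\nabla d,\qquad L=\p_1+w\cdot\nabla' .
\]
Then $\|w\|_{\rm tr}\le C\vep$ and $\|\vartheta\|_{\rm tr}\le C$. Lemma \ref{lem_tr} gives $\R^3$-valued solutions in $C^{1,\al}(\bar\Omega)$ of
\begin{equation}\label{trs}
\begin{aligned}
LZ^\sharp&=0,& Z^\sharp|_{z_1=0}&=Z^s,&\qquad L\ba&=0,&\ba|_{z_1=0}&=v_--\bar v_-e_1,\\
L\tau&=\vartheta,&\tau|_{z_1=0}&=0,& L\bb&=-(0,w),&\bb|_{z_1=0}&=(\xi,\psi\circ\Theta).
\end{aligned}
\end{equation}
The map $\bb+(\eta,z')$ is constant along $L$ and equals $\Phi$ at $z_1=0$. It records the point where a streamline left the shock.

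\smallskip
\emph{Step 2: vorticity.} Define
\[
W=\sum_{k=1}^3\big\{\mathcal W(\tau_k,Z_k^\sharp-\bar Z_{+,k})+\mathcal W(\ba_k,\bb_k)\big\}+(0,\ba_2,\ba_3).
\]
By Lemma \ref{lem_W}, $W\in C^{1,\al}(\bar\Omega)$, and $W$ differs from $\tau\cdot\dd Z^\sharp+\ba\cdot\dd(\bb+(\eta,z'))$ by an exact form. Taking the exterior derivative and using \eqref{trs}, we get
\begin{equation}\label{W1}
\iota_L\dd W=\vartheta\cdot\dd Z^\sharp .
\end{equation}
Restricting to $z_1=0$ instead, we find that
\begin{equation}\label{W2}
(J^\top\ba-W)'(0,\cdot)\ \text{ is the gradient of a function on }D .
\end{equation}

\smallskip
\emph{Step 3: the potential.} Put
\[
G=J^\top(v-\bar v_+e_1)-W,\qquad\hat m^\sharp=\adj(J)\,m(v,Z^\sharp),\qquad\hat m^-=\adj(J)\,m(U_-).
\]
Let $(\phi,c)$ solve \eqref{ell} with the data
\begin{equation}\label{data}
\begin{aligned}
\F&=\hat m^\sharp-\bar me_1-\A G,\\
g_0&=\big\{G_1+\A_{11}^{-1}(\hat m_1^--\hat m_1^\sharp)\big\}\big|_{z_1=0},\\
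g_1&=\big\{G_1+\tfrac{\ell}{\bar m}\big(P(v,Z^\sharp)-\bar P_+-P_e\big)\big\}\big|_{z_1=1}.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 4: the update.} Set
\begin{equation}\label{upd}
v^\sharp=\bar v_+e_1+J^{-\top}(\nabla\phi+W),\qquad[\bar v]\nabla\xi^\sharp=(J^\top\ba-W-\nabla\phi)'(0,\cdot),\qquad\mu^\sharp=-\frac{\bar mc}{\ell}.
\end{equation}
By \eqref{W2}, the second equation defines a unique $\xi^\sharp$ with mean zero.

\begin{lemma}\label{lem_fix}
Let $\vep$ be small. If $(\eta,X)$ is $\vep$-admissible and $X^\sharp=X$, then $X$ gives a solution of Problem \ref{prob} with exit datum $P_e+\mu^\sharp$. Conversely, a solution with position $\eta\in I$, exit datum $P_e+\mu$ and $\mathcal N\le\vep$ gives a $C\vep$-admissible pair with $X^\sharp=X$ and $\mu^\sharp=\mu$.
\end{lemma}

\begin{proof}
We begin with two remarks. At $z_1=0$ we have $(J^\top e_1)'=\nabla\xi$, and so
\begin{equation}\label{tang}
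(J^\top\ba-W-G)'=[\bar v]\nabla\xi-(J^\top[v])',\qquad[v]=v-v_- .
\end{equation}
The last term vanishes exactly when $[v]\times n=0$. Suppose next that $[v]\times n=0$ and that the slip condition holds. Then $\zeta$ is parallel to $[v]\ne0$, and $[v]$ is tangent to the wall on the edge. Hence
\begin{equation}\label{nocorr}
q_0=0,\qquad\tilde\zeta=\zeta,\qquad L=L^0 .
\end{equation}

Let $X^\sharp=X$. Then $\nabla\phi=G$ and $\hat m^\sharp=\hat m$. So \eqref{ell} and \eqref{data} give $\dv\hat m=0$, the slip condition, $[m\cdot n]=0$, and $P=\bar P_++P_e+\mu^\sharp$ at the exit. By \eqref{upd} and \eqref{tang}, $[v]\times n=0$, so \eqref{nocorr} holds. Now $Z(0,\cdot)=Z^s$ completes \eqref{RH2}. Finally $\dd(J^\top v)=\dd W$, so \eqref{trs} and \eqref{W1} give the remaining equations in \eqref{pull}.

Conversely, take a solution. Then \eqref{nocorr} holds, and $Z^s=Z(0,\cdot)$ by Lemma \ref{lem_RH}. So the pair is $C\vep$-admissible and $Z^\sharp=Z$. By \eqref{pull} and \eqref{W1}, $\iota_L\dd G=0$. By \eqref{W2} and \eqref{tang}, $G'(0,\cdot)$ is a gradient.

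Slide any smooth closed curve in $\Omega$ along $L$ until it lies in $z_1=0$. The swept surface stays away from the wall, so it is $C^1$, and $G$ is $C^1$ on it. Since $\dd G$ vanishes on this surface, Stokes' theorem shows that the integral of $G$ over the curve is zero. Thus $G=\nabla\phi$ for some $\phi\in C^1(\bar\Omega)$. This $\phi$ solves \eqref{ell} with the data \eqref{data} and $c=-\ell\mu/\bar m$. Uniqueness in Lemma \ref{lem_ell} and \eqref{tang} give $X^\sharp=X$ and $\mu^\sharp=\mu$.
\end{proof}

\subsection{Contractive mapping}

\begin{lemma}\label{lem_con}
There are $\vep_1>0$ and $C_1\ge1$ such that the following holds for $\si\le\vep\le\vep_1$.
\begin{enumerate}
\item If $\|X\|_\X\le\vep$, then $(\eta,X)$ is $C_1\vep$-admissible and $\|X^\sharp\|_\X+|\mu^\sharp|\le C_1(\si+\vep^2)$.
\item Any two $\vep$-admissible pairs satisfy
\[
\|\de X^\sharp\|_0+|\de\mu^\sharp|\le C_1\vep\,\mathcal D,\qquad\text{where }\ \mathcal D=\|\de X\|_0+|\de\eta| .
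\]
\end{enumerate}
\end{lemma}

\begin{proof}
We sort the quantities entering \eqref{data} into two groups:
\[
\mathfrak l=(v-\bar v_+e_1,\ \nabla\mathcal E\xi),\qquad
\mathfrak s=(D\psi\circ\Theta,\ U_--\bar U_-,\ Z^\sharp-\bar Z_+,\ W,\ P_e).
\]
Before restriction to the ends, each expression in \eqref{data} is a smooth function $\mathcal H(\ell,\mathfrak l,\mathfrak s)$. We claim that $\mathcal H(\ell,\mathfrak l,0)=O(|\mathfrak l|^2)$.

Indeed, for $\mathfrak s=0$ we have $J=D\Theta$, and $\adj(D\Theta)e_1=e_1$ exactly. So $\hat m^-=\bar me_1$. Write $\dot v=v-\bar v_+e_1$. By \eqref{gibbs} and \eqref{lam}, up to $O(|\mathfrak l|^2)$,
\[
G=(\ell\dot v_1,\dot v'),\qquad\hat m^\sharp-\bar me_1=(\lambda_1\dot v_1,\ell\lambda_2\dot v')=\A G,\qquad P-\bar P_+=-\bar m\dot v_1 .
\]
The linear terms in \eqref{data} thus cancel, as claimed. By Taylor's formula,
\begin{equation}\label{struct}
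\mathcal H=\mathcal H_1(\ell,\mathfrak l,\mathfrak s)\,\mathfrak s+\mathcal H_2(\ell,\mathfrak l)(\mathfrak l,\mathfrak l)
\end{equation}
with smooth $\mathcal H_1$ and $\mathcal H_2$.

For an admissible pair, \eqref{tr1} and Lemma \ref{lem_W} give
\begin{equation}\label{sb}
\|(\tau,\bb)\|_{1,\al}\le C,\qquad\|\ba\|_{1,\al}\le C\si,\qquad\|\mathfrak s\|_{1,\al}\le C(\si+\|Z^s-\bar Z_+\|_{1,\al}).
\end{equation}

(1) Lemma \ref{lem_S} gives admissibility. With \eqref{sb} it also gives $\|\mathfrak s\|_{1,\al}\le C(\si+\vep^2)$. By Lemma \ref{lem_ext}, $\|\mathfrak l\|_\X\le C\vep$ and $\|J\|_\X+\|J^{-1}\|_\X\le C$. Hence \eqref{struct} yields $\|(\F,g_0,g_1)\|_\X\le C(\si+\vep^2)$. The claim follows from Lemma \ref{lem_ell} and \eqref{upd}.

(2) By Lemma \ref{lem_ext} and \eqref{comp}, $\|\de(\mathfrak l,J,w,\vartheta)\|_{0,\al}\le C\mathcal D$. If $L^{(i)}f^{(i)}=g^{(i)}$ for $i=1,2$, then
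\[
L^{(1)}\de f=\de g-\de w\cdot\nabla'f^{(2)} .
\]
We apply \eqref{tr2} to the four problems in \eqref{trs}. Using \eqref{comp}, \eqref{sb} and Lemma \ref{lem_S}, we obtain
\[
\|\de(Z^\sharp,\ba)\|_{0,\al}\le C\vep\mathcal D,\qquad\|\de(\tau,\bb)\|_{0,\al}\le C\mathcal D .
\]
In $\de W$, the differences $\de\tau$ and $\de\bb$ are paired with $Z^\sharp-\bar Z_+$ and $\ba$, which are $O(\vep)$ in $C^{1,\al}$. The second bound of Lemma \ref{lem_W} therefore gives $\|\de W\|_{0,\al}\le C\vep\mathcal D$. Together with \eqref{comp}, this shows $\|\de\mathfrak s\|_{0,\al}\le C\vep\mathcal D$. By \eqref{struct},
\[
\|(\F,g_0,g_1)\|_{0,\al}\le C\vep,\qquad\|\de(\F,g_0,g_1)\|_{0,\al}\le C\vep\mathcal D .
\]
So $\|\nabla\phi\|_{0,\al}+|c|\le C\vep$. The pair $(\de\phi,\de c)$ solves \eqref{ell} for the matrix $\A^{(1)}$, with data $\de\F+(\de\A)\nabla\phi^{(2)}$, $\de g_0$ and $\de g_1$. By \eqref{ell1}, $\|\nabla\de\phi\|_{0,\al}+|\de c|\le C\vep\mathcal D$. The claim now follows from \eqref{upd}.
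\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By the Arzel\`a--Ascoli theorem, the set $\{\|X\|_\X\le2C_1\si\}$ is complete for the metric $\|\de X\|_0$. For small $\si$, Lemma \ref{lem_con} shows that $X\mapsto X^\sharp$ maps this set into itself and is a contraction. Let $X(\eta)$ be the fixed point and $\mu(\eta)$ the corresponding number $\mu^\sharp$. By Lemma \ref{lem_fix}, $X(\eta)$ gives a solution, and $\mathcal N+|\mu|\le C\si$.

By the same lemma, any solution with position $\eta$, exit datum $P_e+\mathrm{const}$ and $\mathcal N\le\vep_*$ is a $C\vep_*$-admissible fixed point. Choose $\vep_*$ small, and then $\si_*$ small compared with $\vep_*$. Lemma \ref{lem_con}(2) shows that this solution equals $X(\eta)$ and that the constant equals $\mu(\eta)$.
\end{proof}

Applying Lemma \ref{lem_con}(2) to the fixed points at two positions, we also obtain
\begin{equation}\label{lip}
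\|X(\eta_1)-X(\eta_2)\|_0+|\mu(\eta_1)-\mu(\eta_2)|\le C\si|\eta_1-\eta_2| .
\end{equation}

\subsection{The determination of the shock position}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For two functions of $\eta$, we write $\simeq$ if their difference is $O(\si^2)$ in $C^{0,1}(I)$. Let $\nu^{\rm out}$ be the outer unit normal of the wall, and write $-\nu^{\rm out}_1\,dS=\mathsf k(y_1,s)\,dy_1ds$. Up to sign, $\mathsf k=\det(\p_1\psi,\p_s(y'+\psi))$. Thus
\[
\|\mathsf k\|_{C^1}\le C\si,\qquad\int_{L_0}^t\!\int_{\p D}\mathsf k\,ds\,dy_1=|D|\,a(t).
\]

The fields $m$, $m(B-\bar B)$, $m(\ka-\bar\ka)$ and $v_1m+Pe_1$ are divergence free on both sides of the shock. By \eqref{RH}, their normal components are continuous across it. The divergence theorem gives
\begin{equation}\label{bal}
\int_{D_{L_1}}\bc\cdot\f(U_+)=|D|(\bc\cdot\bar\f+E)+c_4\int_{L_0}^{L_1}\!\!\int_{\p D}P\,\mathsf k\,ds\,dy_1 .
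\end{equation}

The wall integral equals $|D|(\bar P_+a(L_1)-[\bar p]a(\eta))$ plus the integral over $\p D$ of
\[
\int_{L_0}^{\eta+\xi}(P_--\bar P_-)\,\mathsf k\,dy_1-[\bar p]\,\xi\int_0^1\mathsf k(\eta+t\xi,s)\,dt+\int_0^1\big(P(v,Z)-\bar P_+\big)(\mathsf k\circ\Theta)\,\p_1\Theta_1\,dz_1 .
\]
In the first term the integrand is $O(\si^2)$ and does not depend on $\eta$, and the upper limit is Lipschitz in $\eta$. Each of the other two terms contains two factors that are $O(\si)$ in $C^{0,1}(I)$, by \eqref{lip}. So all three terms are $\simeq0$.

At the exit, $\bc\cdot(\f(U_+)-\bar\f)$ equals $P_e+\mu(\eta)$ plus a smooth function of $U_+$ that vanishes to second order at $\bar U_+$. The area element is $(1+O(\si))\,dy'$ and does not depend on $\eta$. Using \eqref{lip} again,
\[
\frac1{|D|}\int_{D_{L_1}}\bc\cdot\f(U_+)\simeq(1+a(L_1))\,\bc\cdot\bar\f+\langle P_e\rangle+\mu(\eta).
\]
We insert both expansions into \eqref{bal} and use Lemma \ref{lem_flux}:
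\[
\mu(\eta)\simeq(c_4\bar P_+-\bc\cdot\bar\f)\,a(L_1)-c_4[\bar p]\,a(\eta)+E-\langle P_e\rangle=F(\eta).
\]
This proves (ii). Statement (a) follows at once, and (b) follows from the intermediate value theorem. In case (c), $\mu$ is strictly monotone on the subinterval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The data satisfy \eqref{size} with $C\si$ in place of $\si$. We have $E=0$, $\langle P_e\rangle=\si\langle P_{ex}\rangle+O(\si^2)$, and $a=\si a_0+O(\si^2)$ in $C^1$. By Theorem \ref{main},
\[
\|\si^{-1}\mu-F_0\|_{C^{0,1}(I)}\le C\si .
\]
Statements (1) and (2) follow. Near a simple interior zero of $F_0$, the function $\mu$ is strictly monotone and changes sign within distance $O(\si)$ of that zero. Away from the zeros of $F_0$, $\mu$ does not vanish. This proves (3).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Che} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup., 26 (1993), pp. 517--542.

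\bibitem{Ch} S. Chen, \emph{Transonic shocks in 3-D compressible flow passing a duct with a general section for Euler systems}, Trans. Amer. Math. Soc., 360 (2008), pp. 5265--5289.

\bibitem{CY} S. Chen and H. Yuan, \emph{Transonic shocks in compressible flow passing a duct for three-dimensional Euler systems}, Arch. Ration. Mech. Anal., 187 (2008), pp. 523--556.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{FG} B. Fang and X. Gao, \emph{On admissible positions of transonic shocks for steady Euler flows in a 3-D axisymmetric cylindrical nozzle}, arXiv:2009.11492.

\bibitem{FGX} B. Fang, X. Gao, and W. Xiang, \emph{Uniqueness of transonic shock solutions for two-dimensional steady compressible Euler flows in an expanding nozzle}, arXiv:2502.06199.

\bibitem{FGXZ} B. Fang, X. Gao, W. Xiang, and Q. Zhao, \emph{Transonic shock solutions for steady 3-D axisymmetric full Euler flows with large swirl velocity in a finite cylindrical nozzle}, arXiv:2407.09917.

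\bibitem{FX} B. Fang and Z. Xin, \emph{On admissible locations of transonic shock fronts for steady Euler flows in an almost flat finite nozzle with prescribed receiver pressure}, Comm. Pure Appl. Math., 74 (2021), pp. 1493--1544.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{Gr} H. Grad, \emph{Reducible problems in magneto-fluid dynamic steady flows}, Rev. Mod. Phys., 32 (1960), pp. 830--847.

\bibitem{Ik} M. Ikawa, \emph{Mixed problems for hyperbolic equations of second order}, J. Math. Soc. Japan, 20 (1968), pp. 580--608.

\bibitem{Im} I. Imai, \emph{On flows of conducting fluids past bodies}, Rev. Mod. Phys., 32 (1960), pp. 992--999.

\bibitem{Li} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Se} J. Serrin, \emph{Mathematical principles of classical fluid mechanics}, in Handbuch der Physik VIII/1, Springer, Berlin, 1959, pp. 125--263.

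\bibitem{WXX} S. Weng, C. Xie, and Z. Xin, \emph{Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle}, arXiv:1908.01694.

\bibitem{WX} S. Weng and Z. Xin, \emph{Existence and stability of cylindrical transonic shock solutions under three dimensional perturbations}, arXiv:2304.02429.

\bibitem{WY3} S. Weng and W. Yang, \emph{On three dimensional steady super-Alfv\'enic magnetohydrodynamics shocks with aligned fields}, 2025.

\bibitem{WY} S. Weng and W. Yang, \emph{Steady super-Alfv\'enic MHD shocks with aligned fields in two-dimensional almost flat nozzles}, arXiv:2510.25374.

\bibitem{WY2} S. Weng and W. Yang, \emph{Stability of steady transonic shocks with constant states in 3D rectangular nozzles under small external forces}, arXiv:2610.07586.

\bibitem{XY} Z. Xin and H. Yin, \emph{Three-dimensional transonic shocks in a nozzle}, Pacific J. Math., 236 (2008), pp. 139--193.

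\bibitem{Zh} Z. Zhang, \emph{Transonic shocks for steady Euler flows with rotating effect in two-dimensional almost flat nozzles}, arXiv:2604.17223.

\end{thebibliography}

\end{document}
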